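# Local duality in ℂⁿ by restriction to cyclic submodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lärkäng's local duality theorem for the pairing $G\times\operatorname{Ext}^p(G,\mathcal O)\to H^p_Z(\mathcal O)$, including its expression by residue currents. Non-degeneracy follows from the long exact sequence of the inclusion $\mathcal Og\subseteq G$. The residue formula follows from the defining equation and the support of the Andersson–Wulcan current. No earlier duality theorem is used, not even in the Artinian case. We also prove the two companion theorems, on the condition $S_2$ and on modules of arbitrary codimension.

## 1. Statements and previous work

Let $\mathcal O=\mathcal O_{\mathbb C^n,0}$. For a finitely generated $\mathcal O$-module $G$, let $\operatorname{codim}G=\operatorname{ht}\operatorname{ann}G$, and put
$$G_{(p)}=\{g\in G:\operatorname{codim}\mathcal Og\ge p\},\qquad G^{(p)}=G_{(p)}/G_{(p+1)}.$$
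Fix a germ $Z$ of a variety of pure codimension $p$, with ideal $J$. Write
$$D^iG=\operatorname{Ext}^i(G,\mathcal O),\qquad D=D^p,\qquad H=H^p_Z(\mathcal O)=\varinjlim_t D(\mathcal O/J^t),$$
and let $\pi_t:D(\mathcal O/J^t)\to H$ be the natural map.

Throughout, assume that $\operatorname{supp}G_{(p)}\subseteq Z$. For $g\in G_{(p)}$ and large $t$, there is a map $\epsilon_g:\mathcal O/J^t\to G$ with $\epsilon_g(1)=g$. Grothendieck's pairing is
$$G_{(p)}\times DG\to H,\qquad \langle g,\xi\rangle=\pi_t(\epsilon_g^*\xi).\tag{1}$$

For the analytic description, choose a finite free resolution $(E,\varphi)$ of $G$ with Hermitian metrics. Represent $g$ by $g_0\in E_0$, and $\xi$ by $\xi_0\in E_p^*$ with $\xi_0\varphi_{p+1}=0$. Let $R_p$ be the $\operatorname{Hom}(E_0,E_p)$-valued component of the Andersson–Wulcan current of $E$. Identify $H$ with the $p$-th $\bar\partial$-cohomology of currents supported in $Z$, as recalled in Section 4. The residue formula is
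$$\langle g,\xi\rangle=[\xi_0R_pg_0].\tag{2}$$

The main theorem of [L] is the following.

**Theorem A** ([L, Theorem 1.1]). *Suppose that $\operatorname{supp}G\subseteq Z$. The pairing (1) is canonical, functorial in $G$, and given by (2). It descends to a non-degenerate pairing*
$$G/G_{(p+1)}\times\operatorname{Ext}^p(G,\mathcal O)\to H.$$

We also prove its extensions.

**Theorem B** ([L, Theorems 1.2 and 1.3]). *Assume only that $\operatorname{supp}G_{(p)}\subseteq Z$. Put $M=G^{(p)}$ and $N=(DG)^{(p)}$.*

1. *The pairing (1) is canonical, functorial, and given by (2). It descends to a non-degenerate pairing $M\times N\to H$.*
2. *The induced injection $\lambda:M\to\operatorname{Hom}(N,H)$ is bijective if and only if $M$ is $S_2$. The induced injection $\rho:N\to\operatorname{Hom}(M,H)$ is bijective if and only if $N$ is $S_2$.*
3. *If $\operatorname{supp}G\subseteq Z$, then $N=DG$ and $\rho$ is always bijective.*

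### Previous proofs

The case $p=n$ is part of Grothendieck's local duality [H1, Theorem 6.3]. Roos [R] embedded $G^{(p)}$ in $DDG$. The standard proof uses the bidualizing spectral sequence [B], which Quadrat [Q] replaced by diagram chases among resolutions. See also [EHV, Theorem 1.1].

Andersson [A] proved non-degeneracy for pure modules using the duality and decomposition theorems for residue currents. He also identified the residue pairing with the algebraic one, and recorded Björk's deduction of non-degeneracy from Roos's theorem.

Lärkäng [L] gave three proofs of non-degeneracy. They use dualizing complexes, residue currents and linkage, the last covering the first argument only for cyclic modules. He proved (2) from a comparison formula and the complete intersection case, or alternatively from [A].

The shortest algebraic route I know in the literature localizes and then quotes duality in low dimension. Hartshorne [H3, §1] treats reflexivity with respect to the canonical module in this way, taking duality over Cohen–Macaulay rings of dimensions zero and one as known. Kollár's treatment [K] also relies on those cases.

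### What is new

The theorems are Lärkäng's. The contribution here is the proof.

- **Non-degeneracy** is proved one element at a time, from three terms of one exact sequence. This needs no bidual, double complex, Matlis duality or complete intersection case. In particular, the case $p=n$ of Theorem A is proved rather than assumed.
- **Formula (2) in Theorem A** is proved for every current that is homotopic to the identity of $E$ and supported in $Z$. This removes the dimension principle, the comparison formula and the duality theorems for residue currents from the proof.
- **The $S_2$ criteria** follow the usual outline, as in [H3]. The low-dimensional duality quoted there is replaced by transposing a resolution twice and applying a splitting trick, found for ordinary duals in [EG].

The individual tools are classical and are credited where they appear. Theorem A is proved in Sections 2–4.

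## 2. Two facts about Ext

Modules in this section are finitely generated. The zero module has infinite codimension and depth. Since $\mathcal O$ is a regular local ring, we have the following textbook facts.

**(F1)** A proper ideal of height $c$ contains a regular sequence of length $c$ [BH, 2.1.4].

**(F2)** (Auslander–Buchsbaum.) If $P$ is prime and $X_P\ne0$, the minimal free resolution of $X_P$ has length $\operatorname{ht}P-\operatorname{depth}X_P$ [BH, 1.3.3 and 2.2.7].

Part (a) of the next lemma is due to Rees, and part (b) appears in [EHV]. We include the proofs.

**Lemma 1.**

(a) *$D^iX=0$ for $i<\operatorname{codim}X$.*

(b) *Let $P$ be a prime of height $h$. Then $(D^iX)_P=0$ for $i>h$. Moreover, $(D^hX)_P\neq0$ if and only if $P\in\operatorname{Ass}X$.*

*Proof.* (a) Assume $X\neq0$. Choose a regular sequence $x_1,\dots,x_{i+1}$ in $\operatorname{ann}X$, and put $A_j=\mathcal O/(x_1,\dots,x_j)$. Since $x_j$ kills $X$, the sequence $0\to A_{j-1}\xrightarrow{x_j}A_{j-1}\to A_j\to0$ gives surjections
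$$\operatorname{Ext}^{k-1}(X,A_j)\to\operatorname{Ext}^k(X,A_{j-1}).$$
Thus $D^iX$ is a quotient of $\operatorname{Hom}(X,A_i)$. This module is zero, because $x_{i+1}$ kills $X$ and is injective on $A_i$.

(b) Assume $X_P\neq0$. By (F2), the minimal resolution of $X_P$ has length at most $h$, with equality exactly when $P\in\operatorname{Ass}X$. Its maps have entries in $P\mathcal O_P$, so the top cohomology of its transpose is nonzero. ∎

## 3. Non-degeneracy

Write $\xi|_X\in DX$ for the restriction of $\xi\in DG$ to a submodule $X\subseteq G$.

**Functoriality.** The pairing (1) is bilinear and independent of $t$, so it involves no choices. For $\alpha:F\to G$ and $f\in F_{(p)}$, we have $\epsilon_{\alpha f}=\alpha\epsilon_f$. Hence $\langle\alpha f,\xi\rangle=\langle f,\alpha^*\xi\rangle$.

**When the pairing vanishes.** By Lemma 1(a), $D^{p-1}$ vanishes on modules of codimension at least $p$. The long exact sequence therefore shows:

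$(*)$ *$D$ turns surjections between modules of codimension at least $p$ into injections.*

In particular, the transition maps defining $H$ are injective, and hence so is each $\pi_t$. Since $\epsilon_g$ factors as $\mathcal O/J^t\twoheadrightarrow\mathcal Og\subseteq G$, another application of $(*)$ gives
$$\langle g,\xi\rangle=0\iff\xi|_{\mathcal Og}=0.\tag{3}$$

**The first argument.** We claim that, for $g\in G_{(p)}$,
$$\langle g,\xi\rangle=0\ \text{ for all }\xi\in DG\iff g\in G_{(p+1)}.\tag{4}$$
If $g\in G_{(p+1)}$, then $D(\mathcal Og)=0$ by Lemma 1(a), and (3) applies.

Otherwise $\mathcal Og$ has an associated prime $P$ of height $p$. Consider the exact sequence
$$(DG)_P\longrightarrow D(\mathcal Og)_P\longrightarrow D^{p+1}(G/\mathcal Og)_P.$$
By Lemma 1(b), the middle term is nonzero and the last term is zero. Thus some $\xi\in DG$ has $\xi|_{\mathcal Og}\ne0$, and $\langle g,\xi\rangle\neq0$ by (3).

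**The second argument.** Suppose that $\operatorname{supp}G\subseteq Z$, and let $g_1,\dots,g_r$ generate $G$. If $\langle g_i,\xi\rangle=0$ for all $i$, then $\xi|_{\mathcal Og_i}=0$ for all $i$ by (3). Applying $(*)$ to $\bigoplus_i\mathcal Og_i\twoheadrightarrow G$ gives $\xi=0$.

This proves all of Theorem A except (2).

## 4. The residue formula

### The objects in the formula

Let $\mathcal C^k$ be the module of germs of $(0,k)$-currents, and let $\mathcal C_Z^k$ consist of those supported in $Z$. By the Dolbeault lemma and Malgrange's theorem ([M, Chapter VII]; see also [A, §2.3]), $(\mathcal C^\bullet,\bar\partial)$ is an injective resolution of $\mathcal O$.

Currents have locally finite order, so $\mathcal C_Z^k$ consists exactly of the elements killed by a power of $J$. This gives the identification $H=H^p(\mathcal C_Z^\bullet)$ used to state (2), here and in [L]. It also shows that $\mathcal C^k_Z$ is injective: over a Noetherian ring, the $J$-power torsion submodule of an injective module is injective [H2, Lemma III.3.2].

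If a $\bar\partial$-closed $\mu\in\operatorname{Hom}(G,\mathcal C^p)$ represents $\xi$, then $\mu\epsilon_g$ represents $\epsilon_g^*\xi$. Hence
$$\langle g,\xi\rangle=[\mu(g)].\tag{5}$$

The two descriptions of $DG$, by $\xi_0$ and by $\mu$, are identified in the usual way through the total complex
$$L^m=\bigoplus_{\ell+k=m}\operatorname{Hom}(E_\ell,\mathcal C^k),\qquad da=a\varphi+(-1)^{m-p}\bar\partial a.$$
That is, $\xi_0$ and $\mu$ represent the same element exactly when $\xi_0-\mu\in dL^{p-1}$. The sign in $d$ is chosen to match the normalization of [L]. For $p=1$ and $G=\mathcal O/(f)$, it identifies $\xi_0=1$ with $\bar\partial(1/f)$.

Finally, put $\nabla=\varphi-\bar\partial$ on $\mathcal C^\bullet\otimes E_\bullet$, where $\varphi$ anticommutes with $\bar\partial$ and vanishes on $E_0$. Andersson and Wulcan [AW, §2] construct currents $U$ and $R$ which act as $\mathcal O$-linear maps
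$$U:E_\ell\to\bigoplus_k\mathcal C^{k-\ell-1}\otimes E_k,\qquad R:E_\ell\to\bigoplus_k\mathcal C^{k-\ell}\otimes E_k.$$
By construction,
$$\operatorname{id}-R=\nabla\circ U+U\circ\varphi,\qquad\operatorname{supp}R\subseteq\operatorname{supp}G.\tag{6}$$
In [L] these currents are defined when $\operatorname{codim}G>0$. For arbitrary $G$, see [JL, §4]. For Theorem A we use no property of $U$ and $R$ other than (6).

### Proof of (2)

Let $\xi_0$ act on $\mathcal C^\bullet\otimes E_p$ by $\omega\otimes e\mapsto\xi_0(e)\omega$, and by zero on the other summands. Then $\xi_0\nabla=-\bar\partial\xi_0$. As in [A, proof of Theorem 1.5], applying $\xi_0$ to (6) gives
$$\xi_0-\xi_0R=d(\xi_0U)\quad\text{in }L^p.\tag{7}$$

Suppose that $\operatorname{supp}G\subseteq Z$. Then $\xi_0R$ is a cocycle in the subcomplex $L_Z=\operatorname{Hom}(E_\bullet,\mathcal C_Z^\bullet)$. Each $\mathcal C_Z^k$ is injective, so $\operatorname{Hom}(E_\bullet,\mathcal C_Z^k)$ is a resolution of $\operatorname{Hom}(G,\mathcal C_Z^k)$. Thus $L_Z$ has the same cohomology as its subcomplex $\operatorname{Hom}(G,\mathcal C_Z^\bullet)$, and we can write
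$$\xi_0R=\mu+da,\qquad \mu\in\operatorname{Hom}(G,\mathcal C^p_Z),\quad\bar\partial\mu=0,\quad a\in L_Z^{p-1}.$$
By (7), $\mu$ represents $\xi$. Evaluating at $g_0$ gives
$$\xi_0R_pg_0=\mu(g)-\bar\partial\big(a(g_0)\big),\qquad a(g_0)\in\mathcal C_Z^{p-1}.$$
So $\xi_0R_pg_0$ is $\bar\partial$-closed and supported in $Z$, and by (5) its class is $\langle g,\xi\rangle$. In particular, this class is functorial and independent of the resolution, the metrics and the representatives. **Theorem A is proved.** ∎

For Theorem B, $G$ need not be supported in $Z$. In that case we use the fact that $R$ vanishes on $E_\ell$ for $\ell\geq1$ ([AW, Theorem 3.1]; [JL, §4]). The cocycle $\xi_0R$ then lies in $\operatorname{Hom}(E_0,\mathcal C^p)$, so it is $\bar\partial$-closed and kills $\operatorname{im}\varphi_1$. By (7) we may take $\mu=\xi_0R$ in (5), which gives (2). This additional fact about $R$ is used nowhere else.

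## 5. Proof of Theorem B

Call a finitely generated module $X$ *pure* if all its associated primes have height $p$. In that case $\dim X_P=\operatorname{ht}P-p$ for every $P$ in its support. So, for pure $X$, Serre's condition $S_2$ reads
$$\operatorname{depth}X_P\ge\min(2,\operatorname{ht}P-p)\quad\text{for all primes }P.\tag{8}$$

We use the depth lemma [BH, 1.2.9]. It says that an exact sequence $0\to A\to B\to C\to0$ of finitely generated modules over a Noetherian local ring satisfies
$$\operatorname{depth}A\ge\min(\operatorname{depth}B,\operatorname{depth}C+1),\qquad
\operatorname{depth}C\ge\min(\operatorname{depth}A-1,\operatorname{depth}B).$$

Write $X^\vee=\operatorname{Hom}(X,H)$, and let $\eta_X:X\to X^{\vee\vee}$ be evaluation. Both parts of the next lemma are classical. The argument for (a) is Grothendieck's [H1, §4].

**Lemma 2.** *Let $X$ be finitely generated and supported in $Z$.*

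(a) *The pairing induces an isomorphism $DX\to X^\vee$.*

(b) *$DX$ is pure and $S_2$.*

*Proof.* (a) Take $t$ with $J^tX=0$, and put $A=\mathcal O/J^t$. For finitely generated $A$-modules $Y$, consider the natural map
$$DY\to\operatorname{Hom}(Y,DA),\qquad\xi\mapsto(y\mapsto\epsilon_y^*\xi).$$
It is bijective for $Y=A^r$. Both sides are left exact in $Y$, the left side by Lemma 1(a). A presentation $A^s\to A^r\to X\to0$ therefore shows that it is bijective for $Y=X$. Now pass to the direct limit in $t$, which commutes with $\operatorname{Hom}(X,-)$.

(b) Let $F_\bullet$ be a finite free resolution of $X$, and put $Q=\operatorname{coker}(F_{p-1}^*\to F_p^*)$. By Lemma 1(a), the complex $0\to F_0^*\to\dots\to F_p^*$ resolves $Q$. Hence $\operatorname{depth}Q_P\ge\operatorname{ht}P-p$ by (F2).

There is an exact sequence $0\to DX\to Q\to B\to0$ with $B\subseteq F_{p+1}^*$. As $B$ is torsion-free, $\operatorname{depth}B_P\ge1$ for $P\ne0$. The depth lemma now gives (8) for $DX$. This excludes associated primes of height greater than $p$, and there are none of smaller height because $DX$ is supported in $Z$. ∎

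Functoriality and formula (2) have already been proved for arbitrary $G$. The rest takes three steps.

**Step 1: parts 1 and 3, and the cokernel of $\rho$.** Put $T=G_{(p)}$, and consider the exact sequence
$$D(G/T)\to DG\xrightarrow{\ r\ }DT\to D^{p+1}(G/T).$$
Since $T$ is the largest submodule of $G$ of codimension at least $p$, the quotient $G/T$ has no associated prime of height at least $p$. Lemma 1(b) therefore gives
$$\operatorname{codim}\ker r\ge p+1,\qquad\operatorname{codim}\operatorname{coker}r\ge p+2.$$
Since $DT$ is pure, it follows that $\ker r=(DG)_{(p+1)}$. Also $DG=(DG)_{(p)}$ by Lemma 1(b), so $DG/\ker r=N$.

By Lemma 2(a), and by (4) applied to $T$, we have $DT\cong T^\vee=M^\vee$. By functoriality, this identifies $r$ with the map $\xi\mapsto\langle\,\cdot\,,\xi\rangle$. Hence the pairing descends to $M\times N$, and $\rho$ is injective with cokernel of codimension at least $p+2$. By (4), $\lambda$ is injective too. This proves part 1.

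If $\operatorname{supp}G\subseteq Z$, then $T=G$ and $r$ is the identity. This proves part 3.

Note that $M$ and $N$ are both pure and supported in $Z$. For $M$ this follows from its definition, and for $N$ from the embedding $N\subseteq DT$.

**Step 2: the cokernel of $\lambda$ has codimension at least $p+2$.** Let $\operatorname{ht}P\le p+1$. We have $\lambda=\rho^\vee\eta_M$, and $\rho_P$ is bijective by Step 1. Duals of finitely generated modules commute with localization. So it suffices to show that $\eta_Y$ is onto for $Y=M_P$, where duals now take values in $H_P$.

Since $M$ is pure, (F2) shows that $Y$ has a free resolution $0\to F_p\to\dots\to F_0$. By Lemma 1(a), its transpose is a free resolution of $(DM)_P$. Transposing again, and using Lemma 2(a) twice, gives
$$Y\cong(DDM)_P\cong Y^{\vee\vee}.$$

We do not need to compare this isomorphism with $\eta_Y$. For any module $W$, the map $\eta_{W^\vee}$ has the left inverse $(\eta_W)^\vee$. Since $Y$ is isomorphic to a dual, $\eta_Y$ is split injective. Hence
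$$Y\cong Y^{\vee\vee}\cong Y\oplus\operatorname{coker}\eta_Y.$$
Counting minimal generators gives $\operatorname{coker}\eta_Y=0$.

**Step 3: part 2.** By Lemma 2 and Steps 1 and 2, each of $\lambda$ and $\rho$ fits into an exact sequence of finitely generated modules
$$0\to X\to X'\to C\to0,$$
where $X$ is pure, $X'$ is pure and $S_2$, and $\operatorname{codim}C\ge p+2$.

If $C=0$, then $X$ is $S_2$. Conversely, suppose that $X$ is $S_2$ and that $P\in\operatorname{Ass}C$. Then $\operatorname{ht}P\ge p+2$, so $X_P$ and $X'_P$ both have depth at least two. The depth lemma gives $\operatorname{depth}C_P\ge1$, contradicting $P\in\operatorname{Ass}C$. Hence $C=0$. ∎

**Remark.** Lemmas 2(a) and 1(a) give $N^\vee\cong DN\cong DDG$. Thus $\lambda$ is a natural injection $G^{(p)}\to DDG$, bijective exactly when $G^{(p)}$ is $S_2$. This recovers the form of Roos's theorem in [L, Corollary 1.4]. The arguments of Sections 2, 3 and 5 apply unchanged over any regular local ring.
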